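\documentclass{amsart}
\usepackage[top=3.2cm,bottom=3.8cm,left=3cm,right=2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[theorem]{Example}
\def\mS{\mathbb{S}^{2}}
\def\mR{\mathbb{R}^3}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A sign decomposition of projection volume\\[3pt] and Schneider's projection problem in $\mathbb{R}^3$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 15pt

\begin{center}
\begin{minipage}{14cm}
{\bf Abstract}
Brannen conjectured that $V_3(\Pi K)\le 9V_3(K)^2$ for every origin-symmetric convex body $K$ in $\mathbb{R}^3$. We split $V_3(\Pi K)$ into three parts according to the sign patterns of triples of normals. For every such $K$, the sum of two of these parts is shown to be at most $9V_3(K)^2$, and only double cones are extremal. The remaining part vanishes when the normals of $K$ lie, up to sign, on the boundary of a convex cone. For these bodies we obtain Brannen's conjecture and its equality cases. The general conjecture remains open.
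\end{minipage}
\end{center}

\vskip 15pt
\section{\bf Introduction}
\vskip 5pt

We work in Euclidean space $\mathbb{R}^n$, mostly with $n=3$. Compact convex sets with interior points are called \emph{convex bodies}, and $V_k$ stands for $k$-dimensional volume. A convex body $K$ has support function $h_K$ and surface area measure $S_K$. Its \emph{projection body} $\Pi K$ is determined by $h_{\Pi K}(u)=V_{n-1}(K|u^\perp)$ for unit vectors $u$. Let $\mathcal{K}_{os}^n$ be the class of origin-symmetric convex bodies. By a \emph{double cone} in $\mR$ we mean a body $\conv(D\cup\{p,-p\})$, where $D$ is a two-dimensional origin-symmetric compact convex set and $p$ is a point outside its plane.

The ratio $V_n(\Pi K)/V_n(K)^{n-1}$ is affine invariant. In a study of random hyperplanes, Schneider \cite{Sch82} asked in 1982 for its maximum over $\mathcal{K}_{os}^n$, and proposed the value $2^n$ taken by parallelotopes. Brannen \cite{Bra} disproved this in 1996. He suggested that the maximizer is the largest centrally symmetric convex subset of a simplex. In $\mR$ this is an octahedron, and the question reads as follows.

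\vskip3pt
\noindent\textbf{Brannen's conjecture.} If $K\in\mathcal{K}_{os}^3$, then
\begin{equation}\label{conj}
V_3(\Pi K)\le 9V_3(K)^2 .
\end{equation}

In 2001, Lutwak, Yang and Zhang \cite{LYZ} gave upper bounds for the ratio in all dimensions, and solved a modified problem by means of their functional $U$. Saroglou \cite{Sar} found the maximum over three-dimensional zonoids, over cones, and over double cones. For polar projection bodies, the sharp inequality in $\mathcal{K}_{os}^n$ is due to Li and Huang \cite{LH}.

Without symmetry, Chen, Feng, Li, Xi and Xu \cite{CFLXX} recently proved that $V_3(\Pi K)\le18V_3(K)^2$. Feng, Hu, Liu and Xu \cite{FHLX} showed that only tetrahedra give equality, and that simplices are not maximizers for $n\ge9$; see also \cite{OAI}. For $K\in\mathcal{K}_{os}^3$, the estimates of \cite{CFLXX} yield \eqref{conj} with $12$ in place of $9$.

Liu, Sun and Xiong \cite{LSX} studied $U$ as one of a family of volume decomposition functionals, obtained by sorting tuples of normals according to their rank. Rank does not distinguish the terms of
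\begin{equation}\label{volPi}
V_3(\Pi K)=\frac16\int_{(\mS)^3}[u_1,u_2,u_3]\,dS_K(u_1)\,dS_K(u_2)\,dS_K(u_3),\qquad [u_1,u_2,u_3]=|\det(u_1,u_2,u_3)|,
\end{equation}
since only bases contribute. We sort the bases by signs instead, that is, we pass from the matroid of the normals to an oriented matroid. For a basis $u_1,u_2,u_3$ and a vector $z=\lambda_1u_1+\lambda_2u_2+\lambda_3u_3$, let $\iota(z;u_1,u_2,u_3)$ be the number of indices $i$ with $\lambda_i>0$.

\begin{definition}\label{defY}
Let $K\in\mathcal{K}_{os}^3$. A \emph{half} of $S_K$ is a Borel measure $\mu$, concentrated on some closed hemisphere, such that $\mu(\omega)+\mu(-\omega)=S_K(\omega)$ for all Borel sets $\omega\subseteq\mS$. With $w=\int u\,d\mu(u)$, put
\[
Y_k(K;\mu)=\frac43\int_{\{\iota(w;u_1,u_2,u_3)=k\}}[u_1,u_2,u_3]\,d\mu(u_1)\,d\mu(u_2)\,d\mu(u_3),\qquad k=1,2,3.
\]
\end{definition}

Each closed hemisphere carries a half of $S_K$. The vector $w$ points into the interior of that hemisphere, so $\iota=0$ does not occur. Thus \eqref{volPi} becomes
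\begin{equation}\label{identity}
V_3(\Pi K)=Y_1(K;\mu)+Y_2(K;\mu)+Y_3(K;\mu).
\end{equation}
Our main result bounds the last two terms with the conjectured constant.

\begin{theorem}\label{thm1.1}
Let $K\in\mathcal{K}_{os}^3$, and let $\mu$ be any half of $S_K$. Then
\[
Y_2(K;\mu)+Y_3(K;\mu)\le 9V_3(K)^2 .
\]
Equality holds if and only if $K$ is a double cone $\conv(D\cup\{p,-p\})$ and $\mu$ is the area measure of the lateral surface of $\conv(D\cup\{p\})$.
\end{theorem}

We say that the normals of $K\in\mathcal{K}_{os}^3$ are in \emph{convex position} if $S_K$ is concentrated on $\partial C\cup(-\partial C)$ for some closed convex cone $C$ with apex at the origin. For such a body there is a half with $Y_1=0$, and the conjecture follows.

\begin{theorem}\label{thm1.2}
Let $K\in\mathcal{K}_{os}^3$ have its normals in convex position. Then
\[
V_3(\Pi K)\le 9V_3(K)^2,
\]
with equality if and only if $K$ is a double cone.
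\end{theorem}

The hypothesis restricts only the support of $S_K$, and the distribution of mass on it is arbitrary. It covers the double cones studied in \cite{Sar}, the unit balls of all three-dimensional order-unit norms, and all bodies whose normals lie on a quadric cone; see Example \ref{classes}.

Theorem \ref{thm1.2} also answers Schneider's probabilistic question for the corresponding direction laws. Let $L$ be a convex body, and let $\varphi$ be an even finite measure on $\mS$ that is not concentrated on a great circle. A \emph{$\varphi$-random plane through $L$} is a plane $\{x:x\cdot u=t\}$, where $(u,t)$ is drawn from the normalized restriction of $d\varphi(u)\,dt$ to the planes meeting $L$.

\begin{theorem}\label{thm1.3}
Let $L$ be any convex body in $\mR$, and let $\varphi$ be concentrated on $\partial C\cup(-\partial C)$ for a closed convex cone $C$. Then three independent $\varphi$-random planes through $L$ have a common point in $L$ with probability at most $\frac14$. Equality holds if and only if $L$ is a translate of a double cone and $\varphi$ is a multiple of $S_L$.
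\end{theorem}

These results fall short of the full conjecture. For the ball, $Y_1$ is positive for every half, and we have not been able to show in general that the deficit in Theorem \ref{thm1.1} is at least $Y_1$.

The idea of the proof is to give up the symmetry. We close the half $\mu$ with a single facet and solve the Minkowski problem. The resulting body $Q$ has at most half the volume of $K$. A count of sign patterns then compares $Y_2+Y_3$ with a mixed functional $c(Q)$, which was bounded in \cite{CFLXX}. Applied to a double cone, that bound is strict. Applied to one of its two cones, it is an equality.

Section \ref{sec2} collects the background. Section \ref{sec3} contains the counting formulas, which are the new ingredient. Section \ref{sec4} treats the inequality for $c$ and its equality cases. Theorems \ref{thm1.1} and \ref{thm1.2} are proved in Section \ref{sec5}, and Theorem \ref{thm1.3} in Section \ref{sec6}.

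\vskip 15pt
\section{\bf Preliminaries}\label{sec2}
\vskip 5pt

The standard facts below can be found in \cite{Schneider}. Let $F(K,u)=\{x\in K:x\cdot u=h_K(u)\}$, and let $\pos$ denote the positive hull. For convex bodies $K,L$ in $\mR$,
\begin{equation}\label{mixed}
\int_{\mS}u\,dS_K(u)=o,\qquad V(K,K,L)=\frac13\int_{\mS}h_L\,dS_K,\qquad V(K,K,K)=V_3(K).
\end{equation}

\begin{lemma}[Minkowski]\label{mink}
$\mathrm{(i)}$ For convex bodies $K,L$ in $\mR$, $V(K,K,L)^3\ge V_3(K)^2V_3(L)$, with equality if and only if $K$ and $L$ are homothetic.

$\mathrm{(ii)}$ A finite Borel measure on $\mS$ with centroid $o$ that is not concentrated on a great circle is the surface area measure of a convex body. This body is unique up to translation.
\end{lemma}

For planar convex bodies $A,B$, the mixed area is $V_2(A,B)=\frac12\int h_B\,dS_A$, and it is symmetric in $A$ and $B$. The measure $S_A$ depends weakly continuously on $A$, and
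\begin{equation}\label{recon}
A=\{y:y\cdot\theta\le h_A(\theta)\text{ for all }\theta\in\supp S_A\}.
\end{equation}

Let $Q$ be a convex body in $\mR$ and $u\in\mS$. Write $Q_t=\{x\in Q:x\cdot u=t\}$, and write $\bar v$ for the orthogonal projection of $v$ onto $u^\perp$. When planar notions are applied to $Q_t$, it is identified with its projection onto $u^\perp$. The \emph{fiber body} $\Sigma_uQ\subseteq u^\perp$ is given by
\[
h_{\Sigma_uQ}(\theta)=\int_{-h_Q(-u)}^{h_Q(u)}h_{Q_t}(\theta)\,dt,\qquad \theta\in u^\perp .
\]
Up to normalization, this is the construction of Billera and Sturmfels \cite{BS}. Fubini's theorem gives $V_2(\Sigma_uQ,B)=\int V_2(Q_t,B)\,dt$ for every planar body $B$. Hence
\begin{equation}\label{fiberlin}
S_{\Sigma_uQ}=\int S_{Q_t}\,dt,\qquad V_2(\Sigma_uQ)=\iint V_2(Q_s,Q_t)\,ds\,dt .
\end{equation}

Let $\nu=\nu(x)$ be the outer unit normal of $Q$, which is defined $\mathcal{H}^2$-almost everywhere on $\partial Q$. The tangential gradient of $x\mapsto x\cdot u$ has length $|\bar\nu|$. Let $f$ be continuous and positively $1$-homogeneous on $u^\perp$, and let $I\subseteq(-h_Q(-u),h_Q(u))$ be an interval. By the coarea formula,
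\begin{equation}\label{coarea}
\int_I\int f\,dS_{Q_s}\,ds=\int_{\{x\in\partial Q:\,x\cdot u\in I\}}f(\bar\nu)\,d\mathcal{H}^2 .
\end{equation}
Since $\bar\nu=o$ on facets orthogonal to $u$, the choice of the whole interval gives
\begin{equation}\label{projS}
\int f\,dS_{\Sigma_uQ}=\int_{\mS}f(\bar v)\,dS_Q(v).
\end{equation}

The functional used throughout is
\begin{equation}\label{defc}
c(Q)=\int_{\mS}V_2(\Sigma_uQ)\,dS_Q(u).
\end{equation}

\vskip 15pt
\section{\bf Counting formulas}\label{sec3}
\vskip 5pt

We begin in the plane, where $[a,b]=|\det(a,b)|$.

\begin{lemma}\label{planar}
Let $A$ be a convex polygon with $S_A=\sum_{i=1}^m|a_i|\delta_{a_i/|a_i|}$, where repeated directions are allowed. Let $\eta\ne o$ be parallel to no $a_i$. Then
\[
2V_2(A)=\sum[a_i,a_j],
\]
where the sum runs over the ordered pairs $(i,j)$ with $\eta\in\pos\{a_i,-a_j\}$.
\end{lemma}

\begin{proof}
Turn $A$ through a right angle, so that the $a_i$, suitably ordered, are consecutive edge vectors of its boundary. Regard $\eta$ as horizontal. Two independent vectors $a_i,a_j$ occur in the sum exactly when both point upward or both point downward, and then they occur in one order only.

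The chord from the lowest to the highest vertex cuts $A$ into two parts, one of which may be degenerate. Let $a_1,\dots,a_r$ be the upward edges in their order along the boundary. The triangulation from the lowest vertex shows that the part bounded by these edges has area
\[
\frac12\sum_{j\le r}[a_1+\dots+a_{j-1},a_j]=\frac12\sum_{i<j\le r}[a_i,a_j].
\]
The same holds for the downward edges, and the lemma follows by addition.
\end{proof}

Average this formula over all directions $\eta$, and approximate by polygons. For every planar convex body we obtain
\[
V_2(A)=\frac1{4\pi}\iint[a,b]\,\angle(a,-b)\,dS_A(a)\,dS_A(b).
\]
Together with \eqref{projS}, this gives
\begin{equation}\label{kernel}
V_2(\Sigma_uQ)=\frac1{4\pi}\iint[u,v_1,v_2]\,\angle(\bar v_1,-\bar v_2)\,dS_Q(v_1)\,dS_Q(v_2).
\end{equation}
The integrand, taken to be $0$ on dependent triples, is continuous on $(\mS)^3$. So $V_2(\Sigma_uQ)$ is continuous in $u$, and $c(Q)$ is a weakly continuous function of $S_Q$.

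The \emph{area vector} of a facet is its outer unit normal multiplied by its area.

\begin{lemma}\label{mixedsigns}
Let $Q$ be a three-dimensional polytope with area vectors $w_0,\dots,w_N$. Suppose that $z$ lies in no plane spanned by two of them. Then
\[
c(Q)=\sum[w_i,w_j,w_k],
\]
where the sum runs over the unordered bases with $\iota(z;w_i,w_j,w_k)\in\{1,2\}$.
\end{lemma}

\begin{proof}
Fix $k$ and put $u=w_k/|w_k|$. By \eqref{projS}, Lemma \ref{planar} applies to $\Sigma_uQ$, the nonzero vectors $\bar w_i$, and $\eta=\bar z$. Thus
\[
|w_k|\,V_2(\Sigma_uQ)=\frac12\sum[w_i,w_j,w_k].
\]
Here we sum over the ordered pairs $(i,j)$ such that, in the basis $w_i,w_j,w_k$, the first coordinate of $z$ is positive and the second is negative. Now add over $k$. No coordinate of $z$ vanishes, so a basis with $\iota$ positive coordinates receives the weight $\frac12\iota(3-\iota)$. This equals $1$ for $\iota\in\{1,2\}$, and $0$ otherwise.
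\end{proof}

Let $\mathcal{M}$ be the set of finite Borel measures on $\mS$ that are concentrated on a closed hemisphere $\{u:u\cdot e\ge0\}$, but not on a great circle. Every half of a surface area measure belongs to $\mathcal{M}$. For $\mu\in\mathcal{M}$, the vector $w=\int u\,d\mu(u)$ satisfies $w\cdot e>0$. By Lemma \ref{mink}(ii), there is a convex body $Q_\mu$ with
\begin{equation}\label{defQ}
S_{Q_\mu}=\mu+|w|\,\delta_{-w/|w|}.
\end{equation}
We call the facet $F(Q_\mu,-w)$ its \emph{base}. Put
\[
T_k(\mu)=\frac16\int_{\{\iota(w;u_1,u_2,u_3)=k\}}[u_1,u_2,u_3]\,d\mu(u_1)\,d\mu(u_2)\,d\mu(u_3),\qquad k=1,2,3.
\]
If $\mu$ is a half of $S_K$, then $Y_k(K;\mu)=8T_k(\mu)$.

\begin{theorem}\label{count}
For every $\mu\in\mathcal{M}$,
\[
2\big(T_2(\mu)+T_3(\mu)\big)\le c(Q_\mu)\le2\big(T_1(\mu)+T_2(\mu)+T_3(\mu)\big).
\]
\end{theorem}

\begin{proof}
Call $\mu$ \emph{generic} if $\mu=\sum_{i=1}^N|w_i|\delta_{w_i/|w_i|}$, where $N\ge3$, the $w_i$ lie in an open halfspace bounded by a plane through $o$, and any three of $w,w_1,\dots,w_N$ are independent. In the first two steps we show that the left inequality is an equality for generic $\mu$.

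\textbf{Step 1.} We eliminate the base from Lemma \ref{mixedsigns}.

The area vectors of $Q_\mu$ are $-w,w_1,\dots,w_N$. Let the bar denote projection onto $w^\perp$. Choose a nonzero $\eta\in w^\perp$ parallel to no $\bar w_i$, and put $z=w-\varepsilon\eta$ with a small $\varepsilon>0$. Then Lemma \ref{mixedsigns} applies to $z$, and $z$ has the same signs as $w$ in each basis $w_i,w_j,w_k$.

Let $\chi_{ij}=1$ if $\eta\in\pos\{\bar w_i,\bar w_j\}$, and $\chi_{ij}=0$ otherwise. In the basis $-w,w_i,w_j$, the first coordinate of $z$ is negative. The other two are both negative exactly when $\chi_{ij}=1$. Writing $\iota_{ijk}=\iota(w;w_i,w_j,w_k)\in\{1,2,3\}$, we obtain
\begin{equation}\label{step1}
c(Q_\mu)=\sum_{\substack{i<j<k\\ \iota_{ijk}\le2}}[w_i,w_j,w_k]+\sum_{i<j}(1-\chi_{ij})[w_i,w_j,w].
\end{equation}

For each triple write $w=\lambda_iw_i+\lambda_jw_j+\lambda_kw_k$. The coefficients depend on the triple. Both
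\[
\det(w_i,w_j,w)=\sum_{k\ne i,j}\det(w_i,w_j,w_k)\qquad\text{and}\qquad\det(w_i,w_j,w)=\lambda_k\det(w_i,w_j,w_k)
\]
hold, and therefore
\[
[w_i,w_j,w]=\sum_{k\ne i,j}\sgn(\lambda_k)\,[w_i,w_j,w_k].
\]
Substitution into \eqref{step1} gives $c(Q_\mu)=\sum_{i<j<k}m_{ijk}[w_i,w_j,w_k]$, where
\[
m_{ijk}=\mathbf{1}_{\{\iota_{ijk}\le2\}}+(1-\chi_{jk})\sgn\lambda_i+(1-\chi_{ik})\sgn\lambda_j+(1-\chi_{ij})\sgn\lambda_k .
\]

\textbf{Step 2.} We evaluate $m_{ijk}$ from the relation $\lambda_i\bar w_i+\lambda_j\bar w_j+\lambda_k\bar w_k=o$.

If $\iota_{ijk}=3$, then the three cones spanned by pairs of $\bar w_i,\bar w_j,\bar w_k$ tile $w^\perp$. So $\chi_{ij}+\chi_{ik}+\chi_{jk}=1$, and $m_{ijk}=2$.

Otherwise, name the indices so that $\lambda_i$ and $\lambda_j$ have a common sign $\sigma$, and $\lambda_k$ has the sign $-\sigma$. Then $\bar w_k$ lies inside $\pos\{\bar w_i,\bar w_j\}$, so $\chi_{ij}=\chi_{ik}+\chi_{jk}$. It follows that $m_{ijk}=1+\sigma$. This is $2$ if $\iota_{ijk}=2$, and $0$ if $\iota_{ijk}=1$.

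Thus every generic $\mu$ satisfies
\begin{equation}\label{generic}
c(Q_\mu)=2\big(T_2(\mu)+T_3(\mu)\big).
\end{equation}

\textbf{Step 3.} We pass to an arbitrary $\mu\in\mathcal{M}$.

The measure $\mu$ is a weak limit of measures with finitely many, and at least three, atoms in an open hemisphere. Genericity requires only that finitely many nonzero polynomials in $w_1,\dots,w_N$ do not vanish. So there are generic measures $\mu_l\to\mu$ weakly. Then $w^{(l)}=\int u\,d\mu_l(u)\to w\ne o$, whence $S_{Q_{\mu_l}}\to S_{Q_\mu}$ weakly. By \eqref{kernel}, $c(Q_{\mu_l})\to c(Q_\mu)$.

The set of all $(u_1,u_2,u_3,z)$ for which the $u_i$ form a basis and $\iota(z;u_1,u_2,u_3)\ge2$ is open. Hence the product of its indicator function with $[u_1,u_2,u_3]$ is nonnegative and lower semicontinuous. Integrate this product against $\mu_l\otimes\mu_l\otimes\mu_l\otimes\delta_{w^{(l)}}$. The portmanteau theorem and \eqref{generic} give the left inequality.

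Finally, $(T_1+T_2+T_3)(\mu)=\frac16\int[u_1,u_2,u_3]\,d\mu^{\otimes3}$ is weakly continuous in $\mu$. So the right inequality also follows from \eqref{generic}.
\end{proof}

\begin{example}
The octahedron $K=\conv\{\pm e_1,\pm e_2,\pm e_3\}$ has volume $\frac43$ and area vectors $\frac12(\pm1,\pm1,\pm1)$. Each basis of area vectors has absolute determinant $\frac12$.

For the half formed by the four facets at $e_3$, we have $w=2e_3$, and $\iota=2$ for all four bases. So $(Y_1,Y_2,Y_3)=(0,16,0)$, and $16=9V_3(K)^2$. For the half formed by one facet and its three neighbors, $w$ is normal to that facet, and $(Y_1,Y_2,Y_3)=(12,0,4)$. Thus the decomposition \eqref{identity} depends on the half.
\end{example}

\vskip 15pt
\section{\bf Fiber bodies and cones}\label{sec4}
\vskip 5pt

\subsection{The inequality for $c$}\
\vskip3pt

If Lemma \ref{mixedsigns} is averaged over $z\in\mS$, then $c(Q)$ is seen to be the mixed translative functional of $(Q,Q,-Q)$, which is denoted by $c$ in \cite{FHLX}. The next inequality is therefore the one in \cite{CFLXX}, and its equality criterion appears in polar form in \cite[Section 3]{FHLX}. Those arguments use mixed volumes in $\mathbb{R}^6$. To keep the paper self-contained, we give a proof by the divergence theorem.

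\begin{theorem}\label{cineq}
Every convex body $Q$ in $\mR$ satisfies $c(Q)\le9V_3(Q)^2$. Equality holds if and only if
\begin{equation}\label{meet}
F(Q,u)\cap F(Q,v)\ne\emptyset\qquad\text{for all }u,v\in\supp S_Q .
\end{equation}
\end{theorem}

\begin{proof}
For $u\in\mS$ put
\[
d(u)=3\int_Q\big(h_Q(u)-x\cdot u\big)\,dx-V_2(\Sigma_uQ).
\]
The function $d$ is continuous, and it does not change when $Q$ is translated. By \eqref{mixed},
\begin{equation}\label{intd}
\int_{\mS}d(u)\,dS_Q(u)=9V_3(Q)^2-c(Q).
\end{equation}

Fix $u$, and translate $Q$ so that $s=x\cdot u$ ranges over $[0,H]$ on $Q$. Let $\partial'Q=\{x\in\partial Q:0<s<H\}$. We use \eqref{fiberlin}, the symmetry of mixed areas, and then \eqref{coarea} with $f=h_{Q_t}$ and $I=(0,t)$. This gives
\[
V_2(\Sigma_uQ)=2\int_0^H\!\!\int_0^tV_2(Q_s,Q_t)\,ds\,dt=\int_{\partial'Q}\int_s^H\big(h_{Q_t}(\nu)-t\,u\cdot\nu\big)\,dt\,d\mathcal{H}^2 .
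\]

Consider the vector field
\[
\Psi(x)=\int_s^H(x-tu)\,dt=(H-s)x-\tfrac12(H^2-s^2)u .
\]
Its divergence is $3(H-s)$. It vanishes on $Q_H$, and $\Psi\cdot(-u)=\frac12H^2$ on $Q_0$. Since $x\cdot\nu=h_Q(\nu)$ on $\partial Q$, the divergence theorem gives
\[
3\int_Q(H-s)\,dx=\frac{H^2}2S_Q(\{-u\})+\int_{\partial'Q}\int_s^H\big(h_Q(\nu)-t\,u\cdot\nu\big)\,dt\,d\mathcal{H}^2 .
\]
By subtraction,
\begin{equation}\label{defect}
d(u)=\frac{H^2}2S_Q(\{-u\})+\int_{\partial'Q}\int_s^H\big(h_Q(\nu)-h_{Q_t}(\nu)\big)\,dt\,d\mathcal{H}^2\ge0 .
\end{equation}
In view of \eqref{intd}, the inequality is proved, and equality holds exactly when $d=0$ on $\supp S_Q$.

The set $F(Q,\nu(x))$ is compact and convex, and it contains $x$. So the inner integral in \eqref{defect} vanishes if and only if this set meets $Q_H=F(Q,u)$. Also, $F(Q,-u)$ does not meet $F(Q,u)$. Hence $d(u)=0$ if and only if $F(Q,v)$ meets $F(Q,u)$ for $S_Q$-almost all $v$. The set of directions $v$ with this property is closed, so the criterion \eqref{meet} follows.
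\end{proof}

\subsection{Equality for a symmetric base}\
\vskip3pt

Condition \eqref{meet} holds for every cone, whichever facet is regarded as the base, and also for triangular bipyramids. Central symmetry of the base singles out the cones over that base.

\begin{lemma}\label{cone}
Let $\mu\in\mathcal{M}$. Suppose that $Q=Q_\mu$ satisfies \eqref{meet}, and that its base $D$ is centrally symmetric. Then $Q=\conv(D\cup\{p\})$ for some point $p$.
\end{lemma}

\begin{proof}
Put $u=w/|w|$, and translate $Q$ so that $D=-D\subseteq u^\perp$. Then $x\cdot u$ ranges over an interval $[0,H]$ on $Q$. Fix any $p\in F(Q,u)$.

\textbf{Step 1.} Each $\theta\in\supp S_D$ has the form $\bar v/|\bar v|$ with $v\in\supp\mu$.

Indeed, $-u\notin\supp\mu$, because $u$ is interior to a hemisphere that carries $\mu$. Also $u\notin\supp\mu$, by \eqref{meet}, because $F(Q,u)$ misses $D$. So $\Theta=\{\bar v/|\bar v|:v\in\supp\mu\}$ is compact. By \eqref{fiberlin} and \eqref{projS}, the measure $S_{Q_t}$ is concentrated on $\Theta$ for almost all $t$. Since $Q_t\to D$ as $t\to0^+$, the same is true of $S_D$.

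\textbf{Step 2.} The corresponding support planes pass through $p$.

Let $\theta\in\supp S_D$. Then also $-\theta\in\supp S_D$. By Step 1, there are real numbers $\kappa,\kappa'$ such that $\theta+\kappa u$ and $-\theta+\kappa'u$ are positive multiples of vectors in $\supp\mu$. By \eqref{meet}, the faces of $Q$ in these directions meet $D$. So the supporting inequalities are
\begin{equation}\label{two}
x\cdot(\theta+\kappa u)\le h_D(\theta),\qquad x\cdot(-\theta+\kappa'u)\le h_D(\theta),\qquad x\in Q .
\end{equation}
Their sum is $(\kappa+\kappa')\,x\cdot u\le2h_D(\theta)$. The two faces meet each other, so the sum is an equality at some point of $Q$. As $h_D(\theta)>0$, this forces $\kappa+\kappa'>0$ and $(\kappa+\kappa')H=2h_D(\theta)$. Hence both inequalities in \eqref{two} are equalities at $p$.

\textbf{Step 3.} Let $x\in Q$ with $x\cdot u=\tau H$ and $\tau<1$. The point $y=(x-\tau p)/(1-\tau)$ lies in $u^\perp$. By Step 2,
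\[
y\cdot\theta=y\cdot(\theta+\kappa u)\le h_D(\theta)\qquad\text{for every }\theta\in\supp S_D .
\]
So $y\in D$ by \eqref{recon}, and $x\in\conv(D\cup\{p\})$. Such points $x$ are dense in $Q$, which proves the lemma.
\end{proof}

\vskip 15pt
\section{\bf Proofs of Theorems 1.1 and 1.2}\label{sec5}
\vskip 5pt

Two more lemmas are needed. The first rests on bisection by a plane, as in the Hadwiger--Ohmann proof \cite{HO} of the Brunn--Minkowski inequality.

\begin{lemma}\label{halving}
Let $K\in\mathcal{K}_{os}^3$, and let $\mu$ be a half of $S_K$. Then $V_3(Q_\mu)\le\frac12V_3(K)$. Equality holds if and only if $Q_\mu$ is a translate of $K^+=\{x\in K:x\cdot w\ge0\}$.
\end{lemma}

\begin{proof}
By symmetry, $V_3(K^+)=\frac12V_3(K)$. Since $h_{K^+}(-w)=0$ and $h_K$ is even, \eqref{defQ} gives
\[
V(Q_\mu,Q_\mu,K^+)=\frac13\int h_{K^+}\,d\mu\le\frac13\int h_K\,d\mu=\frac16\int h_K\,dS_K=V_3(K^+).
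\]
Lemma \ref{mink}(i) now yields $V_3(Q_\mu)\le V_3(K^+)$. In the case of equality, the two bodies are homothetic and have the same volume, so they are translates. The converse is clear.
\end{proof}

\begin{lemma}\label{convpos}
If $\mu\in\mathcal{M}$ is concentrated on the boundary of a closed convex cone $C$, then $T_1(\mu)=0$.
\end{lemma}

\begin{proof}
The vector $w$ lies in $C$. If it were on $\partial C$, then some nonzero linear functional would be nonnegative on $C$ and vanish at $w$. The measure $\mu$ would then be concentrated on a great circle. So $w\in\operatorname{int}C$.

Suppose that $w=\lambda_1u_1+\lambda_2u_2+\lambda_3u_3$ with $u_i\in\partial C$, $\lambda_1>0$ and $\lambda_2,\lambda_3\le0$. Then
\[
\lambda_1u_1=w+|\lambda_2|u_2+|\lambda_3|u_3\in\operatorname{int}C,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
\textbf{Step 1.} The inequality. By Theorem \ref{count}, Theorem \ref{cineq} and Lemma \ref{halving},
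\begin{equation}\label{chain}
Y_2(K;\mu)+Y_3(K;\mu)\le4c(Q_\mu)\le36V_3(Q_\mu)^2\le9V_3(K)^2 .
\end{equation}

\textbf{Step 2.} Necessity of the equality condition. Suppose that equality holds throughout \eqref{chain}. By Lemma \ref{halving}, we may take $Q_\mu=K^+$. Its base $D=K\cap w^\perp$ is origin-symmetric. By Theorem \ref{cineq} and Lemma \ref{cone}, $K^+=\conv(D\cup\{p\})$. So $K=K^+\cup(-K^+)$ is a double cone. By \eqref{defQ}, $\mu$ is the area measure of the lateral surface of $K^+$.

\textbf{Step 3.} Sufficiency. Let $K=\conv(D\cup\{p,-p\})$ and $Q=\conv(D\cup\{p\})$, and let $\mu$ be the area measure of the lateral surface of $Q$. The boundary of $K$ consists of this surface and its reflection. For each $v\in\supp\mu$, the face $F(Q,v)$ contains $p$ and meets $D$. In particular $v\cdot p\ge0$, so $\mu$ is a half of $S_K$. Moreover, $Q_\mu$ is a translate of $Q$, and $V_3(Q)=\frac12V_3(K)$.

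The same description of the faces gives \eqref{meet}, so $c(Q)=9V_3(Q)^2$. It also shows that $\supp\mu$ lies on the boundary of the normal cone of $Q$ at $p$, because an interior vector of that cone exposes $p$ alone. By Lemma \ref{convpos}, $T_1(\mu)=0$, and the two bounds in Theorem \ref{count} coincide. Thus every inequality in \eqref{chain} is an equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
Let $S_K$ be concentrated on $\partial C\cup(-\partial C)$, and define
\[
\mu=S_K\big|_{\partial C\setminus(-\partial C)}+\frac12S_K\big|_{\partial C\cap(-\partial C)} .
\]
The cone $C$ has nonempty boundary, so it lies in a closed halfspace bounded by a plane through $o$. Hence $\mu$ is a half of $S_K$. By Lemma \ref{convpos}, $Y_1(K;\mu)=0$. Now \eqref{identity} and Theorem \ref{thm1.1} give the inequality, and show that equality forces $K$ to be a double cone.

Conversely, by Step 3 above, a double cone has its normals in convex position and has a half with $Y_1=0$ and $Y_2+Y_3=9V_3(K)^2$. So it gives equality.
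\end{proof}

\begin{example}\label{classes}
Theorem \ref{thm1.2} applies to the following bodies.

(i) Let $G$ be a closed convex cone containing no line, let $p\in\operatorname{int}G$, and let $K=(G-p)\cap(p-G)$ be the unit ball of the associated order-unit norm. Almost every boundary point of $K$ is a regular point on a boundary ray of $G-p$ or of $p-G$. So $S_K$ is concentrated on $\partial C\cup(-\partial C)$, where $C$ is the polar cone of $G$. These bodies $K$ are the polars of the antiprisms $\conv(B\cup(-B))$, where $B$ is an arbitrary two-dimensional compact convex set in a plane that misses the origin.

(ii) Suppose that a nonzero quadratic form vanishes on $\supp S_K$. Its zero set spans $\mR$, so it is an elliptic cone or a pair of planes. In both cases it equals $\partial C\cup(-\partial C)$ for a closed convex cone $C$, which in the second case is a wedge.
\end{example}

\vskip 15pt
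\section{\bf Proof of Theorem 1.3}\label{sec6}
\vskip 5pt

\begin{proof}[Proof of Theorem \ref{thm1.3}]
By Lemma \ref{mink}(ii), $\varphi=S_K$ for some $K\in\mathcal{K}_{os}^3$. The normals of $K$ are in convex position. The planes meeting $L$ have total measure
\[
\int_{\mS}\big(h_L(u)+h_L(-u)\big)\,dS_K(u)=6V(K,K,L).
\]

Fix $u_1,u_2,u_3$. The planes $\{x:x\cdot u_i=t_i\}$ have a common point in $L$ exactly when $(t_1,t_2,t_3)$ lies in the image of $L$ under $x\mapsto(x\cdot u_1,x\cdot u_2,x\cdot u_3)$. This image has volume $[u_1,u_2,u_3]V_3(L)$. By \eqref{volPi}, Lemma \ref{mink}(i) and Theorem \ref{thm1.2}, the probability in question is
\[
\frac{6V_3(\Pi K)\,V_3(L)}{216\,V(K,K,L)^3}\le\frac{V_3(\Pi K)}{36\,V_3(K)^2}\le\frac14 .
\]
Equality holds if and only if $L$ is homothetic to $K$ and $K$ is a double cone. This is the stated condition.
\end{proof}

\vskip 15pt
\begin{thebibliography}{99}

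\bibitem{BS} L. J. Billera and B. Sturmfels, \emph{Fiber polytopes}, Ann. of Math. (2) \textbf{135} (1992), 527--549.

\bibitem{Bra} N. S. Brannen, \emph{Volumes of projection bodies}, Mathematika \textbf{43} (1996), 255--264.

\bibitem{CFLXX} Chen, Feng, Li, Xi and Xu, preprint (2026); quoted here from \cite[Theorem 1.1 and Section 2]{FHLX}.

\bibitem{FHLX} Y. Feng, S. Hu, W. Liu and L. Xu, \emph{On the reverse projection inequality}, arXiv:2610.13953.

\bibitem{HO} H. Hadwiger and D. Ohmann, \emph{Brunn--Minkowskischer Satz und Isoperimetrie}, Math. Z. \textbf{66} (1956), 1--8.

\bibitem{LH} A.-J. Li and Q. Huang, \emph{A sharp Zhang projection inequality for centrally symmetric convex bodies}, arXiv:2612.00606.

\bibitem{LSX} Y. Liu, Q. Sun and G. Xiong, \emph{A matroid polytope approach to sharp affine isoperimetric inequalities for volume decomposition functionals}, arXiv:2404.09152.

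\bibitem{LYZ} E. Lutwak, D. Yang and G. Zhang, \emph{A new affine invariant for polytopes and Schneider's projection problem}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1767--1779.

\bibitem{OAI} OpenAI, \emph{A product counterexample to the simplex maximum for projection-body volume}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Sar} C. Saroglou, \emph{Volumes of projection bodies of some classes of convex bodies}, Mathematika \textbf{57} (2011), 329--353.

\bibitem{Sch82} R. Schneider, \emph{Random hyperplanes meeting a convex body}, Z. Wahrsch. Verw. Gebiete \textbf{61} (1982), 379--387.

\bibitem{Schneider} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second expanded edition, Cambridge University Press, Cambridge, 2014.

\end{thebibliography}

\end{document}
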